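\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Kor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}

\title{Symmetric matrices and stably free modules of rank $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Syed's theorem that, for a smooth affine algebra $R$ of dimension $4$ over an algebraically closed field in which $6$ is invertible, the vanishing of the group $\tilde{V}_{SL}(R)$ is equivalent to the freeness of all stably free $R$-modules of rank $2$. The motivic homotopy theory in the earlier proofs is replaced by two computations with symmetric $3 \times 3$-matrices. They show that, over any commutative ring, a unimodular row of the form $(a^{12},b,c,d)$ is the first row of a symplectic matrix.
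\end{abstract}

\tableofcontents

\section{Introduction}

Let $R$ be a smooth affine algebra of dimension $d$ over an algebraically closed field $k$. A basic instance of the cancellation problem asks for which $r$ all stably free $R$-modules of rank $r$ are free. This holds for $r \geq d+1$ by a theorem of Bass (cp.\ \cite{HB}) and for $r=d$ by a theorem of Suslin (cp.\ \cite{S1}). Fasel, Rao and Swan proved it for $r=d-1$ if $(d-1)! \in k^{\times}$ (cp.\ \cite{FRS}). On the other hand, Mohan Kumar constructed counterexamples with $d=4$ and $r=2$ (cp.\ \cite{NMK}).

In this last case, Syed showed that the answer is governed by a Hermitian $K$-theory group $\tilde{V}_{SL}(R)$, which is a copy of the symplectic Witt group $W_{SL}(R)$ of \cite[\S 3]{SV}. He proved the following result for smooth algebras in \cite[Theorem 3.19]{Sy1} and extended it to normal algebras in \cite[Theorem 4]{Sy3}. Our purpose is to give a simpler proof (cp.\ Theorem \ref{Main}):\\\\
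\textbf{Theorem A (Syed).} Suppose that $k$ is an algebraically closed field with $6 \in k^{\times}$ and that $R$ is a smooth, or merely normal, affine $k$-algebra of dimension $4$. Then $\tilde{V}_{SL}(R)=0$ if and only if every stably free $R$-module of rank $2$ is free.\\\\
The difficulty lies in showing that $Sp_{4}(R)$ acts transitively on the set $Um_{4}(R)$ of unimodular rows of length $4$. The earlier proofs and ours start from the same result of \cite{FRS}: up to elementary transformations, one entry of such a row is an $l$-th power, for any prescribed $l$ invertible in $k$. The problem is then to complete a row of this shape to a \emph{symplectic} matrix.

In \cite{Sy1} and \cite{Sy2}, the row is first completed in $SL_{4}(R)$ by means of Suslin matrices. The completion is shown to be stably symplectic by $\mathbb{A}^{1}$-homotopy theory and a computation of a higher Grothendieck-Witt group of $\mathbb{A}^{4}\setminus 0$, and one returns to size $4$ by an injective stability theorem for $SK_{1}(R)$. The work closest to ours is \cite{Sy3}. There Theorem A is deduced from a symplectic version of Suslin's $n!$-theorem for algebras over quadratically closed perfect fields of characteristic $\neq 2$. Its proof rests on Morel's motivic Brouwer degree (cp.\ \cite{Mo}), on affine representability (cp.\ \cite{AHW}) and on the computation of unstable $\mathbb{A}^{1}$-homotopy sheaves of symplectic groups by Asok and Fasel (cp.\ \cite{AF}). An approach by classical methods is taken in \cite{SS}, but in dimension $4$ it assumes in addition that the elementary symplectic Witt group $W_{E}(R)$ is divisible.

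We keep the plan of \cite{Sy3}, but construct the symplectic completion by hand. No hypothesis on the ring is needed for this (cp.\ Theorem \ref{Twelve}):\\\\
\textbf{Theorem B.} If $(a,b,c,d)$ is a unimodular row over a commutative ring $R$, then $(a^{12},b,c,d)$ is the first row of a matrix in $Sp_{4}(R)$.\\\\
The proof follows the factorization $12 = 4 \cdot 3$. First, a unimodular row $(b^{4},c,d)$ is elementarily equivalent to the first row of a \emph{symmetric} matrix of determinant $1$. Second, if $(s_{11},s_{12},s_{13})$ is the first row of a symmetric matrix of determinant $1$ modulo $a$, then $(a,s_{11},s_{12},s_{13}^{3})$ is the first row of a symplectic matrix. The first step uses Krusemeyer's form of the Swan-Towber matrix (cp.\ \cite{K}, \cite{SwT}). The second is modelled on the inductive step in Suslin's proof of the $n!$-theorem (cp.\ \cite{S1}). Suslin starts from a block matrix of size $2n$ and shrinks it by elementary operations; we observe that his block matrix is symplectic when its input is symmetric, and we shrink it by maps preserving the form.

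Theorem B relies only on two elementary facts about the group $E_{n}(R)$, stated in Theorem \ref{Classical}. To deduce Theorem A, we add the results of Bass, Suslin and Fasel-Rao-Swan stated in Section \ref{Affine}. These are substantial theorems, which the earlier proofs also quote, and we do not reprove them. All remaining steps are proven below by linear algebra; in particular, we use neither motivic homotopy theory, nor stability for $SK_{1}(R)$, nor the generalized Vaserstein symbol.

Section \ref{Prelim} fixes the notation and collects the known results we need. We construct the symmetric matrices in Section \ref{Symmetric}, prove Theorem B in Section \ref{Completion} and deduce Theorem A in Section \ref{Rank2}.

\section{Preliminaries}\label{Prelim}

All rings are commutative and elements of $R^{n}$ are written as rows. We denote by $Um_{n}(R)$ the set of unimodular rows of length $n$ and by $E_{n}(R)$ the group generated by the elementary $n \times n$-matrices. We write $v \sim w$ if $w \in vE_{n}(R)$.

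\subsection{Elementary orbits of unimodular rows}

Two standard remarks will be used freely. First, the matrix
\[
\psi_{2}=\begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}
\]
lies in $E_{2}(R)$, so replacing two entries $(b,c)$ of a row by $(c,-b)$ or $(-c,b)$ does not change its orbit. Second, let $u,v,w$ be rows such that $v \sim w$ over $R/I$, where $I$ is generated by the entries of $u$. Then $(u,v) \sim (u,w)$ over $R$: one lifts the elementary operations and corrects the result by multiples of the entries of $u$.

The next lemma is also well known; part (b) is due to Vaserstein (cp.\ \cite{V}). As permutation matrices normalize $E_{n}(R)$, it applies with $a$ and $b$ in any two positions.

\begin{Lem}\label{Powers}
Let $n \geq 3$, $m \geq 1$ and $(a,b,c,\dots) \in Um_{n}(R)$. Then
\begin{itemize}
\item[(a)] $(a^{m},b,c,\dots) \sim (a^{m},b+\lambda a,c,\dots)$ for all $\lambda \in R$;
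\item[(b)] $(a^{m},b,c,\dots) \sim (a,b^{m},c,\dots)$.
\end{itemize}
\end{Lem}

\begin{proof}
For (a), we work modulo $a^{m}$ and the last $n-3$ entries. Then $\nu=\lambda a$ is nilpotent, $bb'+cc'=1$ for some $b',c'$, and it suffices to show that $(b,c) \sim (b+\nu,c)$. With $u=(1+\nu b')^{-1}$, the matrices
\[
g=\begin{pmatrix} b & c \\ -c' & b' \end{pmatrix}, \qquad
h=\begin{pmatrix} b+\nu & c \\ -uc' & ub' \end{pmatrix}
\]
have determinant $1$ and agree modulo $\nu$. Hence $g^{-1}h$ is a matrix in $SL_{2}$ whose upper left entry is a unit, so it lies in $E_{2}$. It sends $(b,c)$ to $(b+\nu,c)$.

For (b), we apply (a) twice:
\begin{align*}
(a^{m},b,\dots) &\sim (a^{m},b-a,\dots) \sim (b^{m},b-a,\dots)\\
&\sim (b^{m},-a,\dots) \sim (a,b^{m},\dots). \qedhere
\end{align*}
\end{proof}

\subsection{Symplectic modules and the group $\tilde{V}_{SL}(R)$}\label{Witt}

A symplectic module is a finitely generated projective module with a non-degenerate alternating form $\langle -,- \rangle$. Let $\psi_{2n}=\psi_{2} \perp \dots \perp \psi_{2}$ and let $H^{n}$ be the module $R^{2n}$ with the form $\langle v,w \rangle = v\psi_{2n}w^{t}$. We denote its standard basis by $e_{1},f_{1},\dots,e_{n},f_{n}$, so that $\langle e_{i},f_{j} \rangle=\delta_{ij}$ and $\langle e_{i},e_{j} \rangle=\langle f_{i},f_{j} \rangle=0$. The isometry group $Sp_{2n}(R)$ of $H^{n}$ consists of the matrices $g$ with $g\psi_{2n}g^{t}=\psi_{2n}$, i.e.\ of those whose rows have Gram matrix $\psi_{2n}$. We call a row \emph{symplectically completable} if it is the first row of such a matrix.

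We quote the following facts from \cite[Corollary 1.4]{S2} and \cite[Lemma 5.5]{SV} respectively.

\begin{Thm}\label{Classical}
The following statements hold over every ring $R$.
\begin{itemize}
\item[(a)] (Suslin) For $n \geq 3$, the subgroup $E_{n}(R)$ of $GL_{n}(R)$ is normal.
\item[(b)] (Vaserstein) For $n \geq 2$, one has $e_{1}E_{2n}(R) \subset e_{1}Sp_{2n}(R)$.
\end{itemize}
\end{Thm}

\begin{Kor}\label{Invariance}
Let $n \geq 2$ and $v,w \in Um_{2n}(R)$ with $v \sim w$. If $v$ is symplectically completable, then so is $w$.
\end{Kor}

\begin{proof}
Write $v=e_{1}g$ and $w=v\varepsilon$ with $g \in Sp_{2n}(R)$ and $\varepsilon \in E_{2n}(R)$. Then $w=e_{1}(g\varepsilon g^{-1})g \in e_{1}E_{2n}(R)g \subset e_{1}Sp_{2n}(R)$.
\end{proof}

The elements of the group $W_{SL}(R)$ are represented by alternating matrices of Pfaffian $1$. Two of them, $M$ of size $2m$ and $N$ of size $2n$, are identified if
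\[
M \perp \psi_{2n+2s} = g^{t}(N \perp \psi_{2m+2s})g
\]
for some $s \geq 0$ and $g \in SL_{2m+2n+2s}(R)$; the neutral element is the class of $\psi_{2}$. The group $\tilde{V}_{SL}(R)$ is defined in \cite[Section 2.3]{Sy1} as the image of $W_{SL}(R)$ under an isomorphism, so we do not distinguish between the two.

Recall that $\mathit{Pf}(g^{t}Ng)=\det(g)\mathit{Pf}(N)$. Hence the Gram matrix of a free symplectic module can be given Pfaffian $1$ by rescaling one basis vector, and a congruence between two matrices of Pfaffian $1$ automatically has determinant $1$. Thus $\tilde{V}_{SL}(R)=0$ is a restatement of the following condition:
\begin{itemize}
\item[$(\ast)$] For every $n$ and every symplectic module $V$ which is free of rank $2n$, there is an isometry $V \perp H^{s} \cong H^{n+s}$ for some $s \geq 0$.
\end{itemize}

\subsection{Affine algebras of dimension $4$}\label{Affine}

The hypotheses of Theorem A enter only through the following results.

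\begin{Thm}\label{Inputs}
Let $k$ be an algebraically closed field with $6 \in k^{\times}$ and let $R$ be a normal affine $k$-algebra of dimension $4$.
\begin{itemize}
\item[(a)] (Bass) For $n \geq 6$, the group $E_{n}(R)$ acts transitively on $Um_{n}(R)$.
\item[(b)] (Bass, Suslin) Stably free $R$-modules of rank $\geq 4$ are free.
\item[(c)] (Fasel-Rao-Swan) For every $v \in Um_{4}(R)$, there is $(a,b,c,d) \in Um_{4}(R)$ with $v \sim (a^{12},b,c,d)$.
\end{itemize}
\end{Thm}

For (a) and (b), see \cite[Chapter IV, Theorem 3.4]{HB} and \cite[Theorem 1]{S1}. Part (c) is established in the proof of \cite[Theorem 7.5]{FRS}, and it is recorded for all exponents invertible in $k$ in \cite[Theorem 3.3]{Sy2}. It is quoted with the exponent $36$ in \cite{Sy1} and with the exponent $12$ in \cite{Sy3}.

Since (c) is not displayed separately in \cite{FRS}, we indicate where to find it when $R$ is smooth. By Swan's Bertini theorem, one may assume after elementary transformations that $B=R/v_{4}R$ is zero or a smooth threefold. The classical Vaserstein symbol $V: Um_{3}(B)/E_{3}(B) \rightarrow W_{E}(B)$ is then bijective (cp.\ \cite[Theorem 7.2]{FRS}), its target is $12$-divisible (cp.\ \cite[Propositions 5.1 and 6.1]{FRS}), and $12\,V(a,b,c)=V(a^{12},b,c)$ because $-1$ is a square (cp.\ \cite[Lemmas 7.1 and 7.4]{FRS}). So $(v_{1},v_{2},v_{3}) \sim (a^{12},b,c)$ over $B$ for suitable $a,b,c$, and therefore $v \sim (a^{12},b,c,v_{4})$ over $R$.

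\section{Symplectic completion and cancellation}

In Sections \ref{Symmetric} and \ref{Completion}, the ring $R$ is arbitrary.

\subsection{First rows of symmetric matrices}\label{Symmetric}

For $x,y \in R^{3}$ with $xy^{t}=1$, we consider Krusemeyer's matrix
\[
K(x,y)=x^{t}x+A(y), \qquad \text{where} \quad
A(y)=\begin{pmatrix} 0 & y_{3} & -y_{2} \\ -y_{3} & 0 & y_{1} \\ y_{2} & -y_{1} & 0 \end{pmatrix}.
\]
The matrix $A(y)$ has determinant $0$ and adjugate $y^{t}y$, so that
\[
\det K(x,y)=\det A(y)+x \operatorname{adj}(A(y))\,x^{t}=(xy^{t})^{2}=1.
\]
By Lemma \ref{Powers}(a), the first row of $K(x,y)$ satisfies
\begin{equation}\label{FirstRow}
(x_{1}^{2},\ x_{1}x_{2}+y_{3},\ x_{1}x_{3}-y_{2}) \sim (x_{1}^{2},y_{3},-y_{2}) \sim (x_{1}^{2},y_{2},y_{3}).
\end{equation}
In particular, $(x_{1}^{2},y_{2},y_{3})$ is the first row of a matrix in $SL_{3}(R)$; this is the theorem of Swan and Towber. Using (\ref{FirstRow}) a second time produces a symmetric matrix:

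\begin{Lem}\label{Four}
For every $(b,c,d) \in Um_{3}(R)$, there is a symmetric matrix $S=(s_{ij}) \in SL_{3}(R)$ with $(s_{11},s_{12},s_{13}) \sim (b^{4},c,d)$.
\end{Lem}

\begin{proof}
Choose $b',c',d'$ with $bb'+cc'+dd'=1$ and set $y=(b'^{2},c,d)$. By (\ref{FirstRow}) for the rows $(b',c',d')$ and $(b,c,d)$, the row $y$ is the first row of a matrix in $SL_{3}(R)$. Hence there is $M \in SL_{3}(R)$ such that $y^{t}$ is the first column of $M^{-1}$. We claim that $S=M^{t}M$ has the required property.

Let $x,p,q$ be the rows of $M$. Then $xy^{t}=1$, and $y$ is the cross product $p \times q$ by Cramer's rule; the latter means that $p^{t}q-q^{t}p=A(y)$. For $J=1 \perp \psi_{2} \in E_{3}(R)$, we obtain
\[
S\cdot(M^{-1}JM)=M^{t}JM=x^{t}x+p^{t}q-q^{t}p=K(x,y).
\]
Since $M^{-1}JM \in E_{3}(R)$ by Theorem \ref{Classical}(a), it follows from (\ref{FirstRow}) that
\[
(s_{11},s_{12},s_{13}) \sim (x_{1}^{2},c,d).
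\]
Modulo $c$ and $d$, we have $x_{1}b'^{2} \equiv 1$ and $bb' \equiv 1$, hence $x_{1} \equiv b^{2}$. Therefore $(x_{1}^{2},c,d) \sim (b^{4},c,d)$.
\end{proof}

\subsection{From symmetric to symplectic matrices}\label{Completion}

A symmetric $3 \times 3$-matrix of determinant $1$ modulo $a$ gives rise to a matrix in $Sp_{6}(R)$. When this matrix is reduced to size $4$, a cube appears in its first row:

\begin{Lem}\label{Three}
Let $a \in R$ and let $S=(s_{ij})$ be a symmetric $3 \times 3$-matrix over $R$ with $\det S \equiv 1 \pmod{a}$. Then $(a,s_{11},s_{12},s_{13}^{3})$ is symplectically completable.
\end{Lem}

\begin{proof}
Write $aa'+\det S=1$ and let $T=(t_{ij})$ be the adjugate of $S$, which is again symmetric. For $i=1,2,3$, define elements of $H^{3}$ by
\[
u_{i}=ae_{i}+\sum_{j=1}^{3}s_{ij}f_{j}, \qquad v_{i}=a'f_{i}-\sum_{j=1}^{3}t_{ij}e_{j}.
\]
They satisfy
\begin{gather*}
\langle u_{i},u_{j} \rangle=a(s_{ji}-s_{ij})=0, \qquad \langle v_{i},v_{j} \rangle=a'(t_{ji}-t_{ij})=0,\\
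\langle u_{i},v_{j} \rangle=aa'\delta_{ij}+(ST)_{ij}=\delta_{ij}.
\end{gather*}
In particular, $u_{1},v_{1},u_{3},v_{3}$ lie in $u_{2}^{\perp}$ and have Gram matrix $\psi_{4}$. We now move these four vectors into $H^{2}$. The vector
\[
z=v_{2}+f_{3}=-t_{21}e_{1}-t_{22}e_{2}+a'f_{2}-t_{23}e_{3}+f_{3}
\]
satisfies $\langle u_{2},z \rangle=\langle e_{3},z \rangle=1$. Hence we have linear maps
\[
u_{2}^{\perp} \xrightarrow{\ \sigma\ } z^{\perp} \xrightarrow{\ \tau\ } e_{3}^{\perp}=H^{2} \oplus Re_{3} \xrightarrow{\ \pi\ } H^{2},
\]
where $\sigma(w)=w-\langle w,z \rangle u_{2}$, $\tau(w)=w-\langle e_{3},w \rangle z$ and $\pi$ is the projection. Each of them changes its argument by a multiple of one fixed vector (namely $u_{2}$, $z$ or $e_{3}$) which is orthogonal to its whole domain, so each of them preserves the form. Consequently, the images of $u_{1},v_{1},u_{3},v_{3}$ under $\pi\tau\sigma$ are the rows of a matrix in $Sp_{4}(R)$.

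As $\langle u_{1},z \rangle=0$ and $\langle e_{3},u_{1} \rangle=s_{13}$, the first row of this matrix is
\[
r=\pi(u_{1}-s_{13}z)=(a+s_{13}t_{21},\ s_{11},\ s_{13}t_{22},\ s_{12}-s_{13}a').
\]
Now $t_{22}=s_{11}s_{33}-s_{13}^{2}$. Subtracting a multiple of the second entry from the third and then applying Lemma \ref{Powers}(a) to the cube $(-s_{13})^{3}$, we find
\begin{align*}
r &\sim (a+s_{13}t_{21},\ s_{11},\ -s_{13}^{3},\ s_{12}-s_{13}a')\\
&\sim (a,s_{11},-s_{13}^{3},s_{12}) \sim (a,s_{11},s_{12},s_{13}^{3}).
\end{align*}
Corollary \ref{Invariance} completes the proof.
\end{proof}

\begin{Thm}\label{Twelve}
For any ring $R$ and any $(a,b,c,d) \in Um_{4}(R)$, the row $(a^{12},b,c,d)$ is symplectically completable.
\end{Thm}

\begin{proof}
Apply Lemma \ref{Four} to the unimodular row $(b,c,d)$ over $R/a^{3}R$ and lift the resulting matrix to a symmetric matrix $S=(s_{ij})$ over $R$. Then $\det S \equiv 1 \pmod{a}$ and
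\[
(a,s_{11},s_{12},s_{13}^{3}) \sim (a^{3},s_{11},s_{12},s_{13}) \sim (a^{3},b^{4},c,d) \sim (a^{12},b,c,d).
\]
Here the middle step holds by the choice of $S$ and the other two by Lemma \ref{Powers}(b). The row on the left is symplectically completable by Lemma \ref{Three}, hence so is the row on the right by Corollary \ref{Invariance}.
\end{proof}

\subsection{Stably free modules of rank $2$}\label{Rank2}

It remains to pass from unimodular rows to modules. We do this by the classical cancellation argument for hyperbolic planes (cp.\ \cite[\S 5]{SV} and \cite[Section 3]{F}).

\begin{Thm}\label{Main}
Suppose that $k$ is an algebraically closed field with $6 \in k^{\times}$ and that $R$ is a smooth, or merely normal, affine $k$-algebra of dimension $4$. Then $\tilde{V}_{SL}(R)=0$ if and only if every stably free $R$-module of rank $2$ is free.
\end{Thm}

\begin{proof}
We first note that $Um_{2n}(R)=e_{1}Sp_{2n}(R)$ for all $n \geq 2$. For $n \geq 3$, this follows from Theorems \ref{Inputs}(a) and \ref{Classical}(b). For $n=2$, it follows from Theorem \ref{Inputs}(c), Theorem \ref{Twelve} and Corollary \ref{Invariance}.

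Suppose that $\tilde{V}_{SL}(R)=0$ and let $P$ be stably free of rank $2$. There is an isomorphism $\theta: \det(P) \rightarrow R$, and $\langle p,q \rangle=\theta(p \wedge q)$ makes $P$ a symplectic module. For large $n$, the module $P \perp H^{n}$ is free. By condition $(\ast)$ in Section \ref{Witt}, there is hence an isometry
\[
\varphi: P \perp H^{m} \xrightarrow{\cong} H^{m+1}
\]
for some $m \geq 0$, and we take $m$ minimal. If $m \geq 1$, let $x$ be the first basis vector of the summand $H^{m}$. The row $\varphi(x)$ is unimodular, so after composing $\varphi$ with an element of $Sp_{2m+2}(R)$ we may assume that $\varphi(x)=e_{1}$. Then $\varphi$ induces an isometry
\[
P \perp H^{m-1} \cong x^{\perp}/Rx \xrightarrow{\cong} e_{1}^{\perp}/Re_{1} \cong H^{m},
\]
which contradicts the minimality of $m$. Thus $m=0$ and $P$ is free.

Conversely, suppose that stably free modules of rank $2$ are free. By Theorem \ref{Inputs}(b), all stably free modules of even rank are then free. Let $V$ be a symplectic module which is free of rank $2n>0$. Choose a basis vector $x$ of $V$ and, by non-degeneracy, an element $y$ with $\langle x,y \rangle=1$. They span a copy of $H^{1}$, so $V \cong H^{1} \perp V'$. The module $V'$ is stably free of rank $2n-2$ and therefore free. By induction on $n$, we obtain $V \cong H^{n}$. Hence $(\ast)$ holds and $\tilde{V}_{SL}(R)=0$.
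\end{proof}

\begin{Rem}
By Lemma \ref{Powers}(b) and Corollary \ref{Invariance}, Theorem \ref{Twelve} shows that a unimodular row $(a_{0}^{r_{0}},a_{1}^{r_{1}},a_{2}^{r_{2}},a_{3}^{r_{3}})$ with all $r_{i} \geq 1$ is symplectically completable whenever $12$ divides $r_{0}r_{1}r_{2}r_{3}$. For rows of length $4$, this answers the question raised in \cite{Sy3} whether the symplectic $n!$-theorem holds over arbitrary commutative rings. The number $12$ cannot be lowered (cp.\ \cite[Remark 3.3]{Sy3}). It is the order of the homotopy group $\pi_{6}(S^{3})$; for an explicit topological construction accounting for this order, see \cite{P}.
\end{Rem}

\end{document}
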